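# The Quantum Double of Multiplier Hopf Algebras via Commuting Operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drabant and Van Daele proved that the quantum double of a non-degenerate pairing of regular multiplier Hopf ($*$-)algebras is a regular multiplier Hopf ($*$-)algebra, with integrals whenever both factors have them. We give a short proof of the full theorem. A unital module carries two operators, one for each leg of the comultiplication, and these operators commute. This rule gives the associativity and coassociativity of the double, and it reduces the multiplicativity of the comultiplication to one line.

**Contents**

- Introduction
- 1\. Preliminaries on Multiplier Hopf Algebras and their Actions
- 2\. Pairings and their Operators
- 3\. The Quantum Double
- Appendix

## Introduction

Multiplier Hopf algebras [VD1] extend Hopf algebras to algebras without unit, such as the finitely supported functions on an infinite group. Drabant and Van Daele [DrVD, Theorem 3.16] carried Drinfeld's quantum double [Dri] over to this setting. The difficulty is that $\Delta(a)$ is only a multiplier. A calculation in Sweedler notation is therefore valid only if the legs are suitably covered at each step [VD3].

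In [DrVD] this leads to a series of explicit formulas for the twist map. The multiplicativity of the comultiplication then takes three further lemmas, whose long calculations are only indicated. Delvaux [De] obtained the double from general criteria for twisted tensor products, which must be verified for the twist map of the pairing. Delvaux and Van Daele [DeVD1] realized the double as an algebra of operators on $B\otimes A$. (This account of the last two papers follows their abstracts and the review in [DeVD2, Section 1].)

The proof given here needs neither formulas for the twist map with iterated legs nor an auxiliary faithful representation. We transport the canonical maps of a multiplier Hopf algebra to an arbitrary unital module. This gives two bijections $r$ and $\ell$, and coassociativity says that $r$ commutes with $\ell$. The twist map of a pairing is the quotient of two operators $R$ and $R'$. The key observation is that $R$ is an $r$-operator for *both* paired algebras, while $R'$ is an $\ell$-operator for both. The construction then consists of moving commuting operators past each other.

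The ingredients have precedents. The factorization of the twist map, and the product form of the canonical maps of the double, come from [DrVD]. For Hopf algebras the factorization is the cocycle twist of Doi and Takeuchi [DT]. Operators like $r$ and $\ell$ occur in the theory of actions [DVZ] and among the fusion morphisms of Böhm and Lack [BL]. The central calculation (3.8) is an operator form of the familiar proof that Yetter–Drinfeld modules can be tensored [Ye]. Similar arguments in leg notation are used for $RTT$ relations [RTF] and for Roy's Drinfeld pairs [Ro]. Taipe [Ta] avoids coverings in related questions by using a canonical multiplier in $M(A\otimes B)$, whose existence we do not assume. Our contribution is to organize these ideas so that a single lemma carries the proof for an arbitrary pairing.

Chapter 1 proves that lemma, Chapter 2 identifies $R$ and $R'$, and Chapter 3 constructs the double. The Appendix supplies local units. From [DrVD] we take only definitions, and the only results quoted are the basic facts listed after Definition 1.1.

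## 1. Preliminaries on Multiplier Hopf Algebras and their Actions

The ground field $k$ is $\mathbb R$ or $\mathbb C$. We write $m$ for multiplication and $\tau$ for the flip. Numerical subscripts on a map show the tensor factors on which it acts, and identity maps are often omitted. An algebra $H$ with non-degenerate product has a multiplier algebra $M(H)$. A ($*$-)homomorphism $f:H\to M(K)$ is *non-degenerate* if $f(H)K=K=Kf(H)$. It then extends uniquely to a unital ($*$-)homomorphism on $M(H)$ [VD1, Appendix].

**Definition 1.1.** A *multiplier Hopf algebra* is a non-zero algebra $H$ with non-degenerate product, together with a homomorphism $\Delta:H\to M(H\otimes H)$, such that
$$T_1(h\otimes c)=\Delta(h)(1\otimes c),\qquad T_2(c\otimes h)=(c\otimes1)\Delta(h)$$
are bijections of $H\otimes H$ and $T_2\otimes\mathrm{id}$ commutes with $\mathrm{id}\otimes T_1$. It is *regular* if $H_{\rm op}=(H,\Delta^{\rm op})$ is also a multiplier Hopf algebra. In the $*$-case, $\Delta$ must preserve the involution.

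Let $H$ be regular. We use the following standard facts [VD1, VD2].

- The map $\Delta$ is non-degenerate, and $(\Delta\otimes\mathrm{id})\Delta=(\mathrm{id}\otimes\Delta)\Delta$.
- The counit $\varepsilon$ is the unique functional with $(\varepsilon\otimes\mathrm{id})T_1=m$. It is a non-zero homomorphism, and $(\varepsilon\otimes\mathrm{id})\Delta=(\mathrm{id}\otimes\varepsilon)\Delta=\mathrm{id}$.
- The antipode is defined by $S(h)c=(\varepsilon\otimes\mathrm{id})T_1^{-1}(h\otimes c)$. It is an anti-automorphism of $H$, and
$$\begin{aligned}T_1^{-1}(h\otimes S(c))&=(\mathrm{id}\otimes S)\big((1\otimes c)\Delta(h)\big),\\ T_2^{-1}(S(c)\otimes h)&=(S\otimes\mathrm{id})\big(\Delta(h)(c\otimes1)\big).\end{aligned}\tag{1.1}$$
The antipode of $H_{\rm op}$ is $S^{-1}$. In the $*$-case, $S(h^*)^*=S^{-1}(h)$.
- A *left integral* is a non-zero functional $\varphi$ with $(\mathrm{id}\otimes\varphi)T_2=\mathrm{id}\otimes\varphi$. A *right integral* is a left integral of $H_{\rm op}$. Composition with $S$ exchanges the two kinds.

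Every finite subset of $H$ has a left unit and a right unit in $H$. This is proved in the Appendix.

**Definition 1.2.** A *left (right) action* of $H$ on a vector space $X$ is a homomorphism (anti-homomorphism) $\pi:H\to\operatorname{End}(X)$ such that $\pi(H)X$ spans $X$.

**Lemma 1.3.** *For every action $\pi$ there is a bijection $r_\pi$ of $H\otimes X$ given by*
$$r_\pi(h\otimes\pi(c)x)=\sum u\otimes\pi(v)x,\qquad \sum u\otimes v=\begin{cases}\Delta(h)(1\otimes c)&\text{for a left action,}\\ (1\otimes c)\Delta(h)&\text{for a right action.}\end{cases}\tag{1.2}$$
*The same formula with $\Delta^{\rm op}$ defines a bijection $\ell_\pi$.*

*Proof.* Let $\pi$ be a left action. The map $H\otimes_HX\to X$, $c\otimes x\mapsto\pi(c)x$, is onto. It is also injective: if $\sum\pi(c_i)x_i=0$ and $ec_i=c_i$ for all $i$, then $\sum c_i\otimes x_i=e\otimes\sum\pi(c_i)x_i=0$.

Hence $H\otimes X\cong(H\otimes H)\otimes_HX$, where $H$ multiplies the second factor from the right. The map $T_1$ is an automorphism of this right module, and we take $r_\pi=T_1\otimes_H\mathrm{id}$.

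For a right action, exchange the sides and use $h\otimes c\mapsto(1\otimes c)\Delta(h)$, which is bijective by regularity. To obtain $\ell_\pi$, replace $H$ by $H_{\rm op}$. $\square$

Informally, $r_\pi(h\otimes x)=h_{(1)}\otimes\pi(h_{(2)})x$ and $\ell_\pi(h\otimes x)=h_{(2)}\otimes\pi(h_{(1)})x$. So the letter records whether the right or the left leg acts. Sweedler notation serves only as a reminder and enters no proof.

**Lemma 1.4.** *Let $\pi$ be an action on $X$. Statements (1)–(3) hold for $r=r_\pi$, and also for $\ell_\pi$ with $\Delta^{\rm op}$ in place of $\Delta$.*

1. $(\varepsilon\otimes\mathrm{id})\,r(h\otimes x)=\pi(h)x$.
2. *If $\Delta(h)(c\otimes1)=\sum u\otimes v$, then $r(h\otimes x)\,(c\otimes1)=\sum u\otimes\pi(v)x$.*
3. *On $H\otimes H\otimes X$ we have $r\,m_{12}=m_{12}\,r_{13}r_{23}$ for a left action, and $r\,m_{12}=m_{12}\,r_{23}r_{13}$ for a right action.*
4. *If $\pi'$ is an action on $X$ that commutes with $\pi$, then $\ell_{\pi'}r_\pi=r_\pi\ell_{\pi'}$.*
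5. *For a left action $r_\pi^{-1}=r_{\pi S}$, and for a right action $\ell_\pi^{-1}=\ell_{\pi S}$.*

*Proof.* By (1.2), a map that intertwines two actions also intertwines their operators $r$ and $\ell$. The surjection $H\otimes X\to X$, $c\otimes x\mapsto\pi(c)x$, is such a map when $H$ multiplies the first factor from the side of $\pi$. So it suffices to check (1)–(3) for $H$ acting on itself by multiplication. There (1) is the counit property, (2) is associativity in $M(H\otimes H)$, and (3) is $\Delta(hh')=\Delta(h)\Delta(h')$.

For (4), the surjection $c\otimes c'\otimes x\mapsto\pi'(c)\pi(c')x$ reduces us in the same way to $X=H\otimes H$, with $\pi'$ multiplying the first factor and $\pi$ the second. Suppose both are left actions. Up to a flip of the first two factors, the two composites send $h\otimes c\otimes c'$ to
$$\big((\Delta\otimes\mathrm{id})\Delta(h)\big)(c\otimes1\otimes c')\qquad\text{and}\qquad\big((\mathrm{id}\otimes\Delta)\Delta(h)\big)(c\otimes1\otimes c').$$
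For a right action, the corresponding element $c$ or $c'$ multiplies from the left in both expressions. In every case they agree by coassociativity.

For (5), let the second leg of the first identity in (1.1) act on $x$. This gives $r_\pi^{-1}=r_{\pi S}$ on $h\otimes\pi(S(c))x$, and such elements span $H\otimes X$. The first leg of the second identity gives the statement for $\ell$. $\square$

Actions on different tensor factors commute. Part (4) therefore contains the rule that we use throughout:
$$\textit{An $r$-operator and an $\ell$-operator of $H$ commute if $H$ is the only factor they share.}\tag{1.3}$$

## 2. Pairings and their Operators

**Definition 2.1** ([DrVD]). Let $A$ and $B$ be regular multiplier Hopf algebras. A non-degenerate bilinear form $\langle\cdot,\cdot\rangle$ on $A\times B$ is a *non-degenerate pairing* if the following conditions hold.

1. The multipliers
$$\begin{aligned}b\triangleright a&=(\mathrm{id}\otimes\langle\cdot,b\rangle)\Delta_A(a),& a\triangleleft b&=(\langle\cdot,b\rangle\otimes\mathrm{id})\Delta_A(a),\\ a\triangleright b&=(\mathrm{id}\otimes\langle a,\cdot\rangle)\Delta_B(b),& b\triangleleft a&=(\langle a,\cdot\rangle\otimes\mathrm{id})\Delta_B(b)\end{aligned}$$
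lie in $A$ (first line) and in $B$ (second line).
2. $\langle aa',b\rangle=\langle a,a'\triangleright b\rangle=\langle a',b\triangleleft a\rangle$ and $\langle a,bb'\rangle=\langle b'\triangleright a,b\rangle=\langle a\triangleleft b,b'\rangle$.
3. The four linear maps defined in (1) are surjective.

A *$*$-pairing* of multiplier Hopf $*$-algebras satisfies in addition $\langle a^*,b\rangle=\overline{\langle a,S_B(b)^*\rangle}$.

We fix such a pairing. Under the bracket, $a\triangleright(\cdot)$ and $(\cdot)\triangleleft a$ are the transposes of right and left multiplication by $a$. Hence they are commuting left and right actions of $A$ on $B$. In the same way, $B$ has commuting left and right actions on $A$.

Put $C=B_{\rm op}$. This is the algebra $B$ with $\Delta_C=\Delta_B^{\rm op}$ and $S_C=S_B^{-1}$. A superscript on $r$ or $\ell$ names the multiplier Hopf algebra that acts. From now on $\varepsilon=\varepsilon_A\otimes\varepsilon_B$, and $p$ denotes the functional $a\otimes b\mapsto\langle a,b\rangle$.

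**Proposition 2.2.** *As operators on $A\otimes B$,*
$$r^A_\triangleleft=r^C_\triangleright=:R,\qquad \ell^A_\triangleright=\ell^C_\triangleleft=:R'.\tag{2.1}$$
*These are commuting bijections, and $\varepsilon R=\varepsilon R'=p$.*

*Proof.* Write $\Delta_A(a)(a'\otimes1)=\sum u\otimes v$ and $\Delta_C(b)(b'\otimes1)=\sum s\otimes t$. The definitions of $\triangleleft$ and $\triangleright$ give
$$\sum u\otimes(b\triangleleft v)b'=\sum\langle v,t\rangle\,u\otimes s=\sum(t\triangleright a)a'\otimes s.\tag{2.2}$$
By Lemma 1.4(2), the outer terms are $r^A_\triangleleft(a\otimes b)$ and $r^C_\triangleright(a\otimes b)$, each multiplied on the right by $a'\otimes b'$. So the two operators are equal.

Applying $\varepsilon$ to the middle term gives $\langle a,b\rangle\,\varepsilon(a'\otimes b')$, whence $\varepsilon R=p$. Reversing both comultiplications gives the same results for $R'$. Lemma 1.3 gives bijectivity, and Lemma 1.4(4), applied to the two actions of $A$ on $B$, gives $RR'=R'R$. $\square$

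*Remark 1.* The middle term of (2.2) is the defining formula of the map $R$ in [DrVD, (2.17)]. Likewise $R'$ is the map called $R^{\rm op}_{\rm op}$ there. Informally,
$$R(a\otimes b)=\langle a_{(2)},b_{(1)}\rangle\,a_{(1)}\otimes b_{(2)},\qquad R'(a\otimes b)=\langle a_{(1)},b_{(2)}\rangle\,a_{(2)}\otimes b_{(1)}.$$

**Proposition 2.3.** *For a $*$-pairing, the map $J(a\otimes b)=a^*\otimes b^*$ satisfies $JRJ=R^{-1}$ and $JR'J=R'^{-1}$.*

*Proof.* For an action $\pi$ of $C$ on $A$, put $\pi^\sharp(b)a=(\pi(b^*)a^*)^*$. This is an action from the other side. Since $\Delta_C$ preserves the involution, taking adjoints in (1.2) gives $Jr_\pi J=r_{\pi^\sharp}$ and $J\ell_\pi J=\ell_{\pi^\sharp}$.

The $*$-condition says that $\overline{\langle a^*,b^*\rangle}=\langle a,S_C(b)\rangle$. Since $\Delta_A$ preserves the involution, it follows that
$$(b^*\triangleright a^*)^*=S_C(b)\triangleright a,\qquad(a^*\triangleleft b^*)^*=a\triangleleft S_C(b).$$
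Thus $\pi^\sharp=\pi S_C$ for both actions. Now apply Lemma 1.4(5) to $R=r^C_\triangleright$ and $R'=\ell^C_\triangleleft$. $\square$

## 3. The Quantum Double

**Definition 3.1.** Put $\Theta=RR'^{-1}$. The *twist map* is $T=\Theta\tau:B\otimes A\to A\otimes B$. The *quantum double* $D$ is the space $A\otimes B$ with multiplication $(m_A\otimes m_B)(\mathrm{id}\otimes T\otimes\mathrm{id})$.

**Lemma 3.2.** *We have*
$$\Theta m_{23}=m_{23}\Theta_{12}\Theta_{13}\ \text{ on }A\otimes B\otimes B,\qquad \Theta m_{12}=m_{12}\Theta_{23}\Theta_{13}\ \text{ on }A\otimes A\otimes B.\tag{3.1}$$

*Proof.* Viewing $R$ and $R'$ as operators of $C$, Lemma 1.4(3) gives $Rm_{23}=m_{23}R_{12}R_{13}$ and $R'm_{23}=m_{23}R'_{13}R'_{12}$. Viewed as operators of $A$, the maps $R_{13}$ and $R'_{12}$ commute by (1.3). Hence
$$\Theta m_{23}=m_{23}R_{12}R_{13}(R'_{12})^{-1}(R'_{13})^{-1}=m_{23}\Theta_{12}\Theta_{13}.$$
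With the roles of $A$ and $C$ exchanged, $Rm_{12}=m_{12}R_{23}R_{13}$ and $R'm_{12}=m_{12}R'_{13}R'_{23}$, and $R_{13}$ commutes with $R'_{23}$. This gives the second identity. $\square$

The next step is the usual twisted tensor product construction [VV]. Adjoin units to obtain $A^+=k1\oplus A$ and $B^+=k1\oplus B$. Extend $\Theta$ by letting it fix every tensor with a factor $1$. The identities (3.1) persist, because they are trivial when one argument is $1$. Give $D^+=A^+\otimes B^+$ the multiplication of Definition 3.1.

**Proposition 3.3.** *The algebra $D^+$ is associative and contains $A$ and $B$ as subalgebras, with*
$$ab=a\otimes b,\qquad ba=\Theta(a\otimes b).\tag{3.2}$$
*Its ideal $D$ has non-degenerate product, and the induced homomorphisms $A\to M(D)$ and $B\to M(D)$ are non-degenerate. For a $*$-pairing, $(ab)^*=b^*a^*$ defines an involution of $D^+$ that preserves $D$ and extends the involutions of $A$ and $B$.*

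*Proof.* Number the factors of $(A^+\otimes B^+)^{\otimes3}$ from $1$ to $6$. By (3.1), the two bracketings of a triple product apply $\Theta_{52}\Theta_{54}\Theta_{32}$ and $\Theta_{52}\Theta_{32}\Theta_{54}$ respectively, and then multiply the factors $1,3,5$ and the factors $2,4,6$. They agree because $\Theta_{32}$ and $\Theta_{54}$ act on disjoint factors.

Formula (3.2) is immediate. As $\Theta$ is bijective, $D=AB=BA$, and this is an ideal. Given $d\in D$, local units provide $e\in A$ and $f\in B$ with $ed=d=fd$. Then $ef\in D$ and $(ef)d=d$. The same holds on the right, and all the non-degeneracy claims follow.

In the $*$-case, Propositions 2.2 and 2.3 give $J\Theta J=R^{-1}R'=\Theta^{-1}$, and this remains true on $D^+$. The proposed involution is $\Theta J$. It therefore has square $\mathrm{id}$ and satisfies $(ba)^*=a^*b^*$. Its definition also gives $(azb)^*=b^*z^*a^*$ for $z\in D^+$. Consequently
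$$(ab\,a'b')^*=b'^*(ba')^*a^*=b'^*a'^*b^*a^*=(a'b')^*(ab)^*.\qquad\square$$

By non-degeneracy, $M(A\otimes A)$ and $M(B\otimes B)$ map homomorphically into $M(D\otimes D)$. We suppress these maps in the notation.

**Definition 3.4.** The comultiplication of $D$ is the linear map $\Delta_D(ab)=\Delta_A(a)\Delta_C(b)\in M(D\otimes D)$.

For $H=A$ or $C$, let $r^H,\ell^H$ be the operators of the left multiplication of $H$ on $D$, and let $\bar r^H,\bar\ell^H$ be those of the right multiplication. We let them act on $A\otimes B\otimes D=D\otimes D$.

**Proposition 3.5.** *For $d,x\in D$,*
$$\Delta_D(d)(1\otimes x)=r^Ar^C(d\otimes x),\qquad(1\otimes x)\Delta_D(d)=\bar r^C\bar r^A(d\otimes x),\tag{3.3}$$
$$\Delta_D^{\rm op}(d)(1\otimes x)=\ell^A\ell^C(d\otimes x),\qquad(1\otimes x)\Delta_D^{\rm op}(d)=\bar\ell^C\bar\ell^A(d\otimes x).\tag{3.4}$$
*Moreover, if $r^Cr^A(a\otimes b\otimes x)=\sum a'\otimes b'\otimes x'$, then*
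$$\Delta_C(b)\Delta_A(a)(1\otimes x)=\sum b'a'\otimes x'.\tag{3.5}$$

*Proof.* Write $x$ as a sum of elements $cy$ with $c\in H$ and $y\in D$. Then (1.2) gives
$$\Delta_H(h)(z\otimes x)=r^H(h\otimes x)\,(z\otimes1)\qquad(h\in H,\ z\in M(D)).$$
Use this twice, first with $z=1$. This proves the first formula of (3.3), and also (3.5). The mirror identity $(z\otimes x)\Delta_H(h)=(z\otimes1)\,\bar r^H(h\otimes x)$ proves the second formula of (3.3). Reversing the comultiplications gives (3.4). $\square$

**Proposition 3.6.** *The map $\Delta_D$ is a homomorphism. For a $*$-pairing it is a $*$-homomorphism.*

*Proof.* Put $\Lambda=\ell^A\ell^C$ and $\Gamma=r^Cr^A$. By (2.1) and (1.3), $R$ commutes with $\Lambda$ and $R'$ commutes with $\Gamma$. Below, $\varepsilon$ and $p$ act on the factors $A\otimes B$. Lemma 1.4(1) gives
$$\varepsilon\Lambda(a\otimes b\otimes x)=abx,\qquad\varepsilon\Gamma(a\otimes b\otimes x)=bax.\tag{3.6}$$
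The relation $ba=\Theta(a\otimes b)$ therefore reads $\varepsilon\Lambda R=\varepsilon\Gamma R'$. Moving $R$ and $R'$ to the left and using $\varepsilon R=\varepsilon R'=p$, we obtain
$$p\Lambda=p\Gamma.\tag{3.7}$$

Now work on $A\otimes B\otimes D\otimes D$, and let $\Lambda_i,\Gamma_i$ act on $A\otimes B$ and the $i$-th copy of $D$. By (1.3), $\Lambda_1$ commutes with $\Gamma_2$. Applying (3.7) once in each copy gives
$$\varepsilon\Lambda_2\Lambda_1R=p\Lambda_2\Lambda_1=p\Gamma_2\Lambda_1=p\Lambda_1\Gamma_2=p\Gamma_1\Gamma_2=\varepsilon\Gamma_1\Gamma_2R'.\tag{3.8}$$
Thus $\varepsilon\Lambda_2\Lambda_1\Theta=\varepsilon\Gamma_1\Gamma_2$. By (3.4), (3.5) and (3.6),
$$\begin{aligned}\varepsilon\Lambda_2\Lambda_1(a\otimes b\otimes x\otimes y)&=\big[\Delta_D(ab)(x\otimes1)\big](1\otimes y),\\ \varepsilon\Gamma_1\Gamma_2(a\otimes b\otimes x\otimes y)&=\big[\Delta_C(b)\Delta_A(a)(1\otimes y)\big](x\otimes1).\end{aligned}$$
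Hence $\Delta_D(ba)=\Delta_C(b)\Delta_A(a)$, and so
$$\Delta_D(ab\,a'b')=\Delta_A(a)\,\Delta_D(ba')\,\Delta_C(b')=\Delta_D(ab)\,\Delta_D(a'b').$$
In the $*$-case, the same relation gives $\Delta_D((ab)^*)=\Delta_C(b^*)\Delta_A(a^*)=\Delta_D(ab)^*$. $\square$

*Remark 2.* Identity (3.7) is the usual commutation relation of the double,
$$\langle a_{(2)},b_{(1)}\rangle\,a_{(1)}b_{(2)}=\langle a_{(1)},b_{(2)}\rangle\,b_{(1)}a_{(2)}.$$
Every term of (3.8) is a composite of everywhere defined maps between algebraic tensor products, so there is no covering to check. This line takes the place of Lemmas 3.12–3.14 in [DrVD].

We can now prove the theorem of Drabant and Van Daele.

**Theorem 3.7.** *For every non-degenerate pairing of regular multiplier Hopf algebras $A$ and $B$, the double $(D,\Delta_D)$ is a regular multiplier Hopf algebra, with*
$$\varepsilon_D=\varepsilon_A\otimes\varepsilon_B,\qquad S_D=T\circ\tau\circ(S_A\otimes S_B^{-1}).$$
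*For a $*$-pairing it is a multiplier Hopf $*$-algebra with involution $T\circ(*\otimes*)\circ\tau$. If $A$ and $B$ have integrals, then so has $D$: for a left integral $\varphi_A$ on $A$ and a right integral $\psi_B$ on $B$, the functional $\varphi_A\otimes\psi_B$ is a left integral on $D$.*

*Proof.* By Propositions 3.3 and 3.6, $D$ is a ($*$-)algebra with non-degenerate product and $\Delta_D$ is a ($*$-)homomorphism. By Proposition 3.5, the canonical maps of $\Delta_D$ are
$$T_1=r^Ar^C,\qquad T_2=\tau\,\bar\ell^C\bar\ell^A\,\tau.$$
They are bijective by Lemma 1.3. On $D\otimes D\otimes D$, the maps $T_2\otimes\mathrm{id}$ and $\mathrm{id}\otimes T_1$ share only the middle factor $A\otimes B$. The first consists of $\ell$-operators and the second of $r$-operators, so they commute by (1.3). Exchanging $r$ and $\ell$ gives the same conclusions for $\Delta_D^{\rm op}$. Thus $D$ is a regular multiplier Hopf ($*$-)algebra.

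Lemma 1.4(1) gives $(\varepsilon\otimes\mathrm{id})T_1=m_D$, so $\varepsilon$ is the counit. Parts (5) and (1) of that lemma give
$$S_D(ab)\,x=(\varepsilon\otimes\mathrm{id})(r^C)^{-1}(r^A)^{-1}(a\otimes b\otimes x)=S_C(b)S_A(a)\,x.$$
By (3.2), this is the stated formula for $S_D$.

Finally, let $\varphi$ be a left integral on $H$. By (1.2), $(\varphi\otimes\mathrm{id})\ell_\pi=\varphi\otimes\mathrm{id}$ for every right action $\pi$. Apply this to $\psi_B$, which is a left integral on $C$, and then to $\varphi_A$:
$$(\varphi_A\otimes\psi_B\otimes\mathrm{id})\,\bar\ell^C\bar\ell^A=\varphi_A\otimes\psi_B\otimes\mathrm{id}.$$
In view of the formula for $T_2$, the non-zero functional $\varphi_A\otimes\psi_B$ is a left integral on $D$. $\square$

## Appendix

The existence of local units is known [DVZ]. We include a version of the standard argument for completeness.

**Lemma A.1.** *Given $a_1,\dots,a_n$ in a multiplier Hopf algebra $H$, there are $e,f\in H$ with $ea_i=a_i=a_if$ for all $i$.*

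*Proof.* Put $a=(a_1,\dots,a_n)\in H^n$, fix $h\ne0$ in $H$, and let $T_1$ act componentwise on $H\otimes H^n$. Put $z=T_1(h\otimes a)$. For every $c\in H$,
$$(c\otimes1)z=\big((c\otimes1)\Delta(h)\big)(1\otimes a)\in H\otimes Ha.$$
If a functional $\omega$ on $H^n$ vanishes on $Ha$, then $c\cdot(\mathrm{id}\otimes\omega)(z)=0$ for all $c$, and so $(\mathrm{id}\otimes\omega)(z)=0$. Hence $z\in H\otimes Ha$.

The map $T_1^{-1}$ commutes with right multiplication in the second factor, so it preserves $H\otimes Ha$. Therefore $h\otimes a\in H\otimes Ha$, that is, $a=ea$ for some $e\in H$. The mirror argument with $T_2$ gives $f$. $\square$
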